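\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1in, bottom=1in, left=1.25in, right=1.25in]{geometry}
\usepackage[titletoc]{appendix}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sn}{\mathfrak{S}_n}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\begin{document}
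\title{\large\textbf{The inclusion-exclusion principle for tautological sheaves by d\'evissage along diagonals}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Hu's inclusion-exclusion principle for Euler characteristics of tautological sheaves on Hilbert schemes of points, for smooth proper algebraic spaces of any dimension in characteristic zero. The universal polynomials and the reduction of Zhou's conjecture to products of projective spaces follow. The proof is an induction on the support of sheaves on $X^n$ that are natural for \'etale maps. It needs no expanded degenerations, stacks, algebraic cobordism or resolution of singularities.
\end{abstract}

\tableofcontents

\section{Introduction}
Fix a field $\Bbbk$ of characteristic zero. Consider a proper flat morphism $\pi:\mathfrak{X}\to C$ from a smooth algebraic space to a smooth connected curve, and two distinct points $0,\xi\in C(\Bbbk)$. Suppose that $\pi$ is smooth over $C\setminus\{0\}$, and that $\pi^{-1}(0)$ is the sum of two smooth divisors $Y_1,Y_2$ meeting transversally along $D$. Putting $X=\pi^{-1}(\xi)$, one calls this a \emph{double point degeneration} $X\overset{\mathfrak{X}}{\rightsquigarrow}Y_1\cup_D Y_2$. We write $\mathbb{P}_D=\mathbb{P}(N\oplus\cO_D)$, where $N$ is the normal bundle of $D$ in $Y_1$.

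A vector bundle $E$ on a smooth proper algebraic space $Y$ determines the \emph{tautological sheaf} $E^{[n]}$ on $\Hilb^n(Y)$, the vector bundle whose fiber at $Z$ is $H^0(Z,E|_Z)$. Given a second bundle $F$, we form the series
\[
\Psi(Y,E,F)=1+\sum_{n\geq 1}\chi\big(\Lambda_{-u}E^{[n]},\Lambda_{-v}F^{[n]}\big)Q^n,
\]
where $\Lambda_tV=\sum_i t^i\wedge^iV$ and $\chi(V,V')=\chi(V^{\vee}\otimes V')$. Our purpose is to give a new proof of the \emph{inclusion-exclusion principle} of Hu \cite[Theorem 1.1]{Hu21}.

\begin{theorem}\label{thm-main}
For every double point degeneration $X\overset{\mathfrak{X}}{\rightsquigarrow}Y_1\cup_D Y_2$ and all vector bundles $E,F$ on $\mathfrak{X}$,
\[
\log\Psi(X,E,F)=\log\Psi(Y_1,E,F)+\log\Psi(Y_2,E,F)-\log\Psi(\mathbb{P}_D,E,F).
\]
In each term the bundles are pulled back from $\mathfrak{X}$, in the last one through $\mathbb{P}_D\to D$.
\end{theorem}

We also recover the \emph{universal polynomials} of \cite[Theorem 1.3, Corollary 7.4]{Hu21}. Fix $d,r,s\geq 0$. A \emph{triple} $(X,E,F)$ will mean a smooth proper algebraic space of pure dimension $d$ with vector bundles of ranks $r$ and $s$. Let $\mathcal{C}_{d,r,s}$ be the space of rational polynomials of weighted degree $d$ in the Chern classes of three bundles of ranks $d,r,s$. Let $\mathcal{P}_{d,r,s}$ be the set of triples
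\[
\Big(\mathbb{P}^{d_1}\times\cdots\times\mathbb{P}^{d_l},\ \ \cO^{r-|I|}\oplus\bigoplus_{i\in I}\mathrm{pr}_i^*\cO(1),\ \ \cO^{s-|J|}\oplus\bigoplus_{j\in J}\mathrm{pr}_j^*\cO(1)\Big),
\]
where the $d_i\geq 1$ add up to $d$, and $I,J\subset\{1,\dots,l\}$ are disjoint with $|I|\leq r$ and $|J|\leq s$.

\begin{theorem}\label{thm-series}
\begin{enumerate}
\item[(i)] There are $f_{i,j,k}\in\mathcal{C}_{d,r,s}$ such that every triple satisfies
\begin{equation}\label{eq-series}
\Psi(X,E,F)=\exp\Big(\sum_{i\geq 1}\sum_{j,k\geq 0}Q^iu^jv^k\int_X f_{i,j,k}(T_X,E,F)\Big).
\end{equation}
\item[(ii)] Any elements $f_{i,j,k}\in\mathcal{C}_{d,r,s}$ that satisfy (\ref{eq-series}) on $\mathcal{P}_{d,r,s}$ satisfy it on all triples.
\end{enumerate}
\end{theorem}

A conjecture of Zhou (see \cite{WZ14}) predicts, for $d\geq 2$ and line bundles $K,L$, that
\begin{equation}\label{eq-zhou}
\log\Psi(X,K,L)=\sum_{m\geq 1}\chi(\Lambda_{-u^m}K,\Lambda_{-v^m}L)\frac{Q^m}{m}.
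\end{equation}
By Riemann-Roch the right side is linear in Chern numbers. So Theorem \ref{thm-series} gives back \cite[Corollary 1.5]{Hu21}:

\begin{corollary}
If (\ref{eq-zhou}) is true on $\mathcal{P}_{d,1,1}$, it is true for all line bundles on all smooth proper algebraic spaces of pure dimension $d$.
\end{corollary}

Hu proves Theorem \ref{thm-main} by degenerating the Hilbert scheme. This requires extending the stacks of Li and Wu \cite{LW15} to algebraic spaces, proving them proper and flat, and decomposing their central fibers. Theorem \ref{thm-series} is then obtained from algebraic cobordism and Moishezon's theorem. We go in the other direction, and never consider a Hilbert scheme of the singular fiber. We show that $\Psi(X,E,F)$ depends only on the Euler characteristics of the tensor constructions in $T_X,E,F$. These numbers agree for $X\sqcup\mathbb{P}_D$ and $Y_1\sqcup Y_2$, and Theorem \ref{thm-main} follows.

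To see why this dependence holds, order the $n$ points and push forward to $X^n$. The resulting sheaves $\cF_X$ are defined for all $X$ at once and are compatible with \'etale maps. We use nothing else about them. The key observation is that $X^\ell$ is an open and closed part of the space of $\ell$ \emph{distinct} points on the disjoint union of $\ell$ copies of $X$. Evaluating $\cF$ on this disjoint union therefore extends the restriction of $\cF_X$ to an open diagonal stratum to a vector bundle on its closure $X^\ell$. The Euler characteristic of this bundle is easy to compute. The error consists of sheaves of the same kind on smaller diagonals, and we conclude by induction.

Several ingredients come from earlier work. Universality on surfaces is due to Ellingsrud, G\"ottsche and Lehn \cite{EGL01}, whose argument with disjoint unions we reuse. J.~Li \cite{Li06} and Rennemo \cite{Ren17} proved universality for virtual degrees and for tautological integrals in higher dimension. We borrow from them the ordering of the points (compare also \cite{Hai01}) and the comparison of $X$ with its tangent spaces. As explained in \cite{Hu21}, Rennemo's theorem does not cover coherent Euler characteristics on singular Hilbert schemes. Our natural sheaves are modeled on the universal modules of Beilinson and Drinfeld \cite[2.9.9]{BD04} and on the universal factorization spaces of Cliff \cite{Cli16}, whose examples include Hilbert schemes. The closest result in $K$-theory is Okounkov's factorization lemma \cite[Lemma 5.3.4]{Oko17}, proved in detail by Rennemo \cite{Ren25}. For quasi-projective $X$ it expresses series such as $\Psi$ through certain sheaves on $X$, but does not assert that these are universal. The proof in \cite{Ren25} also works equivariantly on $X^n$ and compares sheaves that agree away from diagonals. We need neither that lemma nor a factorization structure.

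Section \ref{sec-natural} defines natural sheaves, and Section \ref{sec-devissage} carries out the d\'evissage. Section \ref{sec-taut} applies it to Hilbert schemes and proves both theorems. The appendices contain direct proofs of two facts on characteristic numbers, which are versions of \cite[Propositions 5 and 8]{LeeP12}. Appendix \ref{app-test} and the Riemann-Roch theorem are not needed for Theorem \ref{thm-main}.

In the proof of Theorem \ref{thm-main}, characteristic zero enters through the complete reducibility of representations of finite groups and of general linear groups. We make no claim in positive characteristic.

\section{Natural sheaves on fiber powers}\label{sec-natural}
Euler characteristics and Chern numbers are unchanged by field extension, so from now on $\Bbbk$ is algebraically closed. A \emph{space} is a separated algebraic space of finite type over $\Bbbk$. We fix $d,r,s$ and $n\geq 1$, and put $[n]=\{1,\dots,n\}$.

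\begin{definition}
A \emph{family} is a smooth morphism of spaces $X\to B$ of relative dimension $d$, with vector bundles $E,F$ on $X$ of ranks $r,s$. Powers of $X$ are taken over $B$. A \emph{morphism} of families is a map $f:X\to X'$ over a map $B\to B'$, such that $X\to X'\times_{B'}B$ is \'etale, together with isomorphisms $f^*E'\cong E$ and $f^*F'\cong F$. It is \emph{flat} if $B\to B'$ is flat.

The \emph{model} is the family $\mathbf{P}=\mathbb{P}^d\times[n]$ over $\Spec\Bbbk$, with trivial bundles. Every morphism to $\mathbf{P}$ is flat.
\end{definition}

We write $f$ also for the induced map $X^n\to X'^n$, and set
\[
U_f=\{(x_1,\dots,x_n)\in X^n:\ f(x_i)=f(x_j)\Rightarrow x_i=x_j\ \text{for all }i,j\}.
\]
The diagonal of a separated \'etale map is open and closed. Hence $U_f$ is open, and
\begin{equation}\label{eq-diag}
\text{on $U_f$, the equations $x_i=x_j$ and $f(x_i)=f(x_j)$ define the same closed subspace.}
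\end{equation}
Also $U_{gf}=U_f\cap f^{-1}(U_g)$.

\begin{definition}\label{def-natural}
A \emph{natural sheaf} $\cF$ assigns to every family $X$ an $\Sn$-equivariant quasi-coherent sheaf $\cF_X$ on $X^n$, and to every morphism $f:X\to X'$ an equivariant map $\phi_f:f^*\cF_{X'}\to\cF_X$ defined on $U_f$. We require that
\begin{enumerate}
\item[(i)] $\phi_{gf}=\phi_f\circ f^*\phi_g$ on $U_{gf}$;
\item[(ii)] $\phi_f$ is an isomorphism when $f$ is flat;
\item[(iii)] $\cF_{\mathbf{P}}$ is coherent.
\end{enumerate}
\end{definition}

A map of natural sheaves is a collection of equivariant maps commuting with the $\phi_f$. Since flat pullback is exact, its kernel and cokernel, formed on each $X^n$, are again natural sheaves.

\begin{lemma}\label{lem-natural}
Let $\cF$ be a natural sheaf.
\begin{enumerate}
\item[(i)] Every $\cF_X$ is coherent. If $\cF_{\mathbf{P}}=0$, then every $\cF_X$ is zero.
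\item[(ii)] Every $\phi_f$ is an isomorphism.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Given $X\to B$, choose an affine \'etale cover $X_0\to X$ on which $E,F$ are trivial and which has an \'etale $B$-map to $\mathbb{A}^d\times B$. Put $\widetilde{X}=X_0\times[n]$. We obtain flat morphisms of families
\[
X\xleftarrow{\ \varepsilon\ }\widetilde{X}\xrightarrow{\ \kappa\ }\mathbf{P}.
\]
The \'etale map $U_\varepsilon\cap U_\kappa\to X^n$ is surjective: lift equal entries of a geometric point to equal points, and distinct entries to distinct copies of $X_0$. On $U_\varepsilon\cap U_\kappa$ we have $\varepsilon^*\cF_X\cong\kappa^*\cF_{\mathbf{P}}$, which proves (i).

(ii) For $f:X\to X'$, choose $X'\xleftarrow{\varepsilon}\widetilde{X}'\xrightarrow{\kappa}\mathbf{P}$ as above. Regard $X\times_{X'}\widetilde{X}'$ as a family over $B$, with projections $e$ to $X$ and $g$ to $\widetilde{X}'$. Let $x$ be a geometric point of $U_f$, and lift $f(x)$ to $y\in U_\varepsilon\cap U_\kappa$. The tuples $(x,y)$, $x$, $f(x)$, $y$ and $\kappa(y)$ have the same coincidences among their entries. So near $(x,y)$ we have
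\[
\phi_g\circ g^*\phi_\kappa=\phi_{\kappa g},\qquad \phi_e\circ e^*\phi_f=\phi_g\circ g^*\phi_\varepsilon .
\]
The morphisms $\kappa,\kappa g,e,\varepsilon$ are flat. Hence $\phi_g$, and then $e^*\phi_f$, is invertible near $(x,y)$. As $e$ is \'etale, $\phi_f$ is invertible near $x$.
\end{proof}

\section{D\'evissage along the diagonals}\label{sec-devissage}
Let $G=\GL_d\times\GL_r\times\GL_s$. A virtual representation $\lambda$ of $G$ turns bundles $T,E,F$ of ranks $d,r,s$ into a virtual bundle $\lambda(T,E,F)$. For a triple we put
\[
\chi_\lambda(X)=\chi\big(X,\lambda(T_X,E,F)\big).
\]
A rational-valued function of triples is \emph{universal} if it is a polynomial with rational coefficients in finitely many $\chi_\lambda$. It is enough to find a polynomial with coefficients in $\Bbbk$, since one can then apply a $\mathbb{Q}$-linear projection $\Bbbk\to\mathbb{Q}$ to them.

For a sheaf equivariant under a finite group $H$, let $\chi^H$ be the alternating sum of the dimensions of the invariants in its cohomology groups. It is additive in exact sequences. The aim of this section is to show that $\chi^{\Sn}(X^n,\cF_X)$ is universal for every natural sheaf $\cF$.

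\subsection{Vector bundles on the diagonals}
Fix a natural sheaf $\cF$ and a partition $\alpha$ of the set $[n]$. We view $\alpha$ as its set of blocks, and write $a(i)$ for the block containing $i$. Let $\delta_\alpha:X^\alpha\hookrightarrow X^n$ be the diagonal $(x_a)_a\mapsto(x_{a(i)})_i$, and let $H_\alpha\subset\Sn$ be the subgroup of permutations that map blocks to blocks.

\begin{construction}\label{cons-V}
Let $(X_a,x_a)_{a\in\alpha}$ be a collection of families over one base $B$, each with a section. Then $x=(x_{a(i)})_i$ is a section of $(\bigsqcup_aX_a)^n\to B$, and we define a coherent sheaf on $B$ by
\[
V(X_a,x_a)=x^*\cF_{\bigsqcup_aX_a}.
\]
Suppose that $f_a:X_a\to X'_a$ are morphisms over one map $\beta:B\to B'$, and that they respect the sections. Entries of $x$ in different blocks stay in different components under $f=\bigsqcup f_a$, so $x$ lands in $U_f$. Lemma \ref{lem-natural}(ii) then gives an isomorphism on all of $B$,
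\begin{equation}\label{eq-V}
\beta^*V(X'_a,x'_a)\cong V(X_a,x_a),
\end{equation}
compatible with composition. By the equivariance of $\cF$, an element $\sigma\in\Sn$ identifies $V(X_a,x_a)$ with the sheaf of the same collection relabeled by $\sigma\alpha$, compatibly with (\ref{eq-V}).

Now start from a single family $X$. Take the base $X^\alpha$, let every $X_a$ be the pullback of $X$, and let $x_a$ be the $a$-th coordinate. We call the resulting $H_\alpha$-equivariant sheaf $V_{\alpha,X}$. The projection $\nabla:\bigsqcup_aX_a\to X$ is a morphism of families with $\nabla\circ x=\delta_\alpha$, and $x$ lands in $U_\nabla$ wherever the coordinates $x_a$ are distinct. So $\phi_\nabla$ gives
\begin{equation}\label{eq-fold}
\delta_\alpha^*\cF_X\cong V_{\alpha,X}\quad\text{on the open part of $X^\alpha$ where the coordinates are distinct.}
\end{equation}
\end{construction}

\begin{proposition}\label{prop-V}
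The function $\chi^{H_\alpha}(X^\alpha,V_{\alpha,X})$ of the triple $(X,E,F)$ is universal.
\end{proposition}
\begin{proof}
Write $H=H_\alpha$. Let $W$ be the vector space $V(X_a,x_a)$ obtained when every $(X_a,x_a)$ is $(\mathbb{A}^d,0)$ over $\Bbbk$, with trivial bundles. The group $G$ acts linearly on $(\mathbb{A}^d,\cO^r,\cO^s)$, so $G^\alpha\rtimes H$ acts on $W$. This action is algebraic, because (\ref{eq-V}) applies over the base $G^\alpha$. The representation $W$ does not depend on $X$.

\textsc{Step 1}: \emph{Over a reduced base, $V(X_a,x_a)$ is a vector bundle.} A pointed family over $\Bbbk$ has a pointed \'etale neighborhood in common with $(\mathbb{A}^d,0)$, on which its bundles are trivial. So by (\ref{eq-V}) the fiber of $V(X_a,x_a)$ at every closed point has dimension $\dim W$.

\textsc{Step 2}: \emph{Passage to the tangent spaces.} Let $M\to X\times X\times\mathbb{A}^1$ be the deformation to the normal cone of the diagonal of $X$ \cite[\S 5.1]{Ful98}, with $E,F$ pulled back from the second factor. The first and third projections make $M$ a family over $X\times\mathbb{A}^1$, and the diagonal gives it a section. Over $1\in\mathbb{A}^1$ it is $X\times X\to X$ with the diagonal section. Over $0$ it is the total space of $T_X\to X$ with the zero section, and its bundles are pulled back from $X$.

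Pull this pointed family back along each of the projections $\mathrm{pr}_a\times\mathrm{id}:X^\alpha\times\mathbb{A}^1\to X\times\mathbb{A}^1$. By Step 1, the resulting collection defines an $H$-equivariant vector bundle $\cV$ on $X^\alpha\times\mathbb{A}^1$. The $H$-invariant part of its derived direct image on $\mathbb{A}^1$ is a perfect complex whose formation commutes with base change. Hence $\chi^H(\cV_1)=\chi^H(\cV_0)$. By (\ref{eq-V}), $\cV_1=V_{\alpha,X}$.

Let $P\to X$ be the $G$-torsor of frames of $T_X,E,F$. After pullback to $P^\alpha$, the collection over $0$ becomes the constant collection $(\mathbb{A}^d,0)$, equivariantly for $G^\alpha\rtimes H$. So (\ref{eq-V}) identifies $\cV_0$ with the associated bundle $P^\alpha\times^{G^\alpha}W$.

\textsc{Step 3}: \emph{The K\"unneth formula.} Decompose $W=\bigoplus_{\lambda}W_\lambda\otimes\bigotimes_a\lambda_a$ under $G^\alpha$. Here $\lambda=(\lambda_a)_{a\in\alpha}$ runs over finitely many tuples of irreducible representations of $G$, and $W_\lambda$ is the multiplicity space. Then
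\[
H^*(X^\alpha,\cV_0)=\bigoplus_\lambda W_\lambda\otimes\bigotimes_{a\in\alpha}H^*\big(X,\lambda_a(T_X,E,F)\big).
\]
An element $h\in H$ maps $W_\lambda$ to $W_{h\lambda}$ and permutes the other factors with Koszul signs. For a graded vector space $K$, a cyclic permutation of all the factors of $K^{\otimes m}$ has supertrace $\sum_i(-1)^i\dim K^i$. Averaging supertraces over $H$, we get
\[
\chi^H(X^\alpha,\cV_0)=\frac{1}{|H|}\sum_{h\in H}\ \sum_{\lambda:\,h\lambda=\lambda}\mathrm{tr}(h|W_\lambda)\prod_{c}\chi_{\lambda_c}(X),
\]
where $c$ runs over the cycles of $h$ on $\alpha$, and $\lambda_c$ is the common value of $\lambda_a$ for $a\in c$.
\end{proof}

\subsection{Induction on the support}
\begin{theorem}\label{thm-devissage}
For every natural sheaf $\cF$, the function $\chi^{\Sn}(X^n,\cF_X)$ is universal.
\end{theorem}
\begin{proof}
Let $\Delta_\ell\subset X^n$ be the closed set of tuples with at most $\ell$ distinct entries, so that $\Delta_0=\emptyset$ and $\Delta_n=X^n$. We prove by induction on $\ell$ that the theorem holds when $\cF_X$ is supported on $\Delta_\ell$ for every family $X$. The case $\ell=0$ is trivial.

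For $\ell\geq 1$, let $\cJ$ be the product of the ideals of the diagonals $\delta_\alpha(X^\alpha)$ with $|\alpha|=\ell$. Its zero set is $\Delta_\ell$. By (\ref{eq-diag}) the sheaves $\cJ^m\cF$ are natural. For large $m$ they vanish on the model, and hence on every family by Lemma \ref{lem-natural}(i). Passing to the quotients $\cJ^m\cF/\cJ^{m+1}\cF$, we may assume that $\cJ\cF=0$.

Apply Construction \ref{cons-V} to $\cF$, and put
\[
\cG_X=\bigoplus_{|\alpha|=\ell}\delta_{\alpha*}V_{\alpha,X}.
\]
This is a natural sheaf by (\ref{eq-diag}) and (\ref{eq-V}), with $\Sn$ acting by relabeling. For a triple, $\chi^{\Sn}(X^n,\cG_X)$ is the sum of $\chi^{H_\alpha}(X^\alpha,V_{\alpha,X})$ over representatives $\alpha$ of the $\Sn$-orbits. It is universal by Proposition \ref{prop-V}.

Let $j:\Omega\hookrightarrow X^n$ be the complement of $\Delta_{\ell-1}$. In $\Omega$ the diagonals with $|\alpha|=\ell$ are disjoint. Since $\cJ\cF=0$, we have $\cF_X=\bigoplus_{|\alpha|=\ell}\delta_{\alpha*}\delta_\alpha^*\cF_X$ there. Thus (\ref{eq-fold}) gives an isomorphism
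\[
\theta:j^*\cF_X\xrightarrow{\ \sim\ }j^*\cG_X .
\]
It commutes with $\Sn$ and with the $\phi_f$, because the projections $\nabla$ commute with relabeling and with morphisms of families. Define
\[
\cK_X=\ker\big(\cF_X\oplus\cG_X\to j_*j^*\cG_X\big),\qquad (y,z)\mapsto\theta(y|_\Omega)-z|_\Omega .
\]
These subsheaves are preserved by $\Sn$ and by the $\phi_f$, and their formation commutes with flat pullback. So $\cK$ is a natural sheaf.

Both projections $\cK\to\cF$ and $\cK\to\cG$ are isomorphisms over $\Omega$. Their kernels and cokernels are therefore natural sheaves supported on $\Delta_{\ell-1}$. By induction $\chi^{\Sn}(\cF_X)-\chi^{\Sn}(\cG_X)$ is universal, and hence so is $\chi^{\Sn}(\cF_X)$.
\end{proof}

\section{Tautological sheaves and the inclusion-exclusion principle}\label{sec-taut}
For a family $X\to B$, the functor $\Hilb^n(X/B)$ is represented by a space, which is proper over $B$ when $X$ is (\cite{OS03}, \cite{Ryd11}). This is the only result about Hilbert schemes that we quote.

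\subsection{Hilbert schemes of ordered points}
The following way of ordering points, which keeps the nilpotents, uses the norm map of \cite[\S 6.3]{Del73}; see also \cite{BS14}.

\begin{construction}\label{cons-order}
Let $Z=\Spec A\to S=\Spec R$ be finite locally free of degree $n$. The ring $\Gamma=(A^{\otimes n})^{\Sn}$ acts on the alternating tensors in $A^{\otimes n}$, which form the invertible $R$-module $\wedge^nA$. This gives a homomorphism of $R$-algebras $\Gamma\to R$, sending $b^{\otimes n}$ to the determinant of multiplication by $b$. Put
\[
Z^{\mathrm{ord}}=\Spec(A^{\otimes n}\otimes_\Gamma R),
\]
an $\Sn$-stable closed subscheme of $Z^n$. In characteristic zero, taking invariants commutes with base change. So the construction commutes with base change and globalizes to any algebraic space $S$. It has two properties.
\begin{enumerate}
\item[(a)] The finite map $p:Z^{\mathrm{ord}}\to S$ satisfies $(p_*\cO)^{\Sn}=\cO_S$, since the invariants are $\Gamma\otimes_\Gamma R$.
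\item[(b)] A geometric point $(z_1,\dots,z_n)$ of $Z^{\mathrm{ord}}$ lists every point of the corresponding fiber of $Z$. Indeed, let $b$ be the idempotent on that fiber which vanishes at just one given point. Its determinant is zero, so $\prod_ib(z_i)=0$.
\end{enumerate}
\end{construction}

For a family $X$, let $I_X=\mathcal{Z}^{\mathrm{ord}}$, where $\mathcal{Z}\to\Hilb^n(X/B)$ is the universal subspace. For a $B$-scheme $S$, an $S$-point of $I_X$ is a pair $(Z,x)$, with $Z\subset X_S$ a point of the Hilbert functor and $x=(x_1,\dots,x_n)$ a section of $Z^{\mathrm{ord}}\to S$. There are projections
\[
\Hilb^n(X/B)\xleftarrow{\ p\ }I_X\xrightarrow{\ \rho\ }X^n,
\]
and $\rho$ is proper when $X\to B$ is.

\begin{lemma}\label{lem-etale}
A morphism of families $f:X\to X'$ induces an $\Sn$-equivariant isomorphism
\[
\rho^{-1}(U_f)\cong I_{X'}\times_{X'^n}U_f,
\]
under which $f$ identifies the universal subspaces. These isomorphisms respect composition.
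\end{lemma}
\begin{proof}
Since $I_{X'}$ commutes with base change, we may assume that $B=B'$, so that $f$ is \'etale. Let $(Z,x)$ be an $S$-point of $\rho^{-1}(U_f)$. The map $Z\to X'_S$ is finite and unramified. By (b) and the definition of $U_f$, it is injective on geometric points. So it is a closed immersion, and $(f(Z),f(x))$ is an $S$-point of $I_{X'}$.

Conversely, take $x\in U_f(S)$ and $(Z',x')\in I_{X'}(S)$ with $x'=f(x)$. We must show that the inclusion $Z'\to X'_S$ has a unique lift $g:Z'\to X_S$ with $g\circ x'_i=x_i$ for all $i$. Such a lift is automatically a closed immersion, and $(g(Z'),x)$ is then the unique preimage.

By (b), $g$ is prescribed on geometric points. Since $f$ is \'etale, $g$ is unique, even \'etale locally on $Z'$. So it suffices to construct $g$ on an \'etale neighborhood of each geometric point $x'_i(t)$. Choose there a lift $g$ through $x_i(t)$. For each $j$, the lifts $g$ and $x_j$ agree on an open and closed part of the closed subscheme cut out by the section $x'_j$. If that subscheme contains our point, then $x'_j(t)=x'_i(t)$, hence $x_j(t)=x_i(t)$, and the two lifts agree at our point. Removing the closed sets on which they disagree gives the required neighborhood.
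\end{proof}

\begin{proposition}\label{prop-taut}
Every coefficient of $\Psi(X,E,F)$ is universal.
\end{proposition}
\begin{proof}
Up to sign, the coefficient of $Q^nu^jv^k$ is the Euler characteristic of $\mathcal{E}=(\wedge^jE^{[n]})^{\vee}\otimes\wedge^kF^{[n]}$. This bundle is defined on $\Hilb^n(X/B)$ for every family. Put $\cF^q_X=R^q\rho_*p^*\mathcal{E}$.

The isomorphisms of Lemma \ref{lem-etale} identify the bundles $p^*\mathcal{E}$. So they give base change maps $\phi_f$, which are isomorphisms for flat $f$. The sheaves $\cF^q_{\mathbf{P}}$ are coherent, and vanish for large $q$, because $\mathbf{P}$ is proper. Thus the $\cF^q$ are natural sheaves, and by Lemma \ref{lem-natural}(i) only finitely many are nonzero. For a triple, property (a) and the Leray spectral sequence give
\[
\chi\big(\Hilb^n(X),\mathcal{E}\big)=\chi^{\Sn}(I_X,p^*\mathcal{E})=\sum_q(-1)^q\chi^{\Sn}(X^n,\cF^q_X).
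\]
Now apply Theorem \ref{thm-devissage}.
\end{proof}

\subsection{Proofs of the theorems}
We have $\Hilb^n(Y\sqcup Y')=\bigsqcup_{a+b=n}\Hilb^a(Y)\times\Hilb^b(Y')$, and on each piece a tautological sheaf is the direct sum of those of the two factors. Omitting the bundles from the notation, the K\"unneth formula gives
\begin{equation}\label{eq-mult}
\Psi(Y\sqcup Y')=\Psi(Y)\,\Psi(Y').
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-main}]
By (\ref{eq-mult}) we may assume that $\mathfrak{X}$ is connected, so that the relative dimension $d$ and the ranks $r,s$ are constant. By Proposition \ref{prop-dp}, every $\chi_\lambda$ takes the same value on $X\sqcup\mathbb{P}_D$ and on $Y_1\sqcup Y_2$. By Proposition \ref{prop-taut}, so does $\Psi$. Hence
\[
\Psi(X)\,\Psi(\mathbb{P}_D)=\Psi(Y_1)\,\Psi(Y_2),
\]
and we take logarithms.
\end{proof}

For Theorem \ref{thm-series} we use the Riemann-Roch formula $\chi(X,V)=\int_X\mathrm{ch}(V)\,\mathrm{td}(T_X)$ for a vector bundle on a smooth proper algebraic space. The data are defined over a finitely generated field, so this formula reduces to the case $\Bbbk=\mathbb{C}$. There it is the theorem of \cite[\S 4]{AS68} for compact complex manifolds, since algebraic and analytic coherent cohomology agree on proper algebraic spaces \cite{PY16}.

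\begin{proof}[Proof of Theorem \ref{thm-series}]
By Proposition \ref{prop-taut}, each coefficient of $\log\Psi$ is a polynomial $\Phi$ in the $\chi_\lambda$. Apply (\ref{eq-mult}) to $m$ disjoint copies of $X$. We obtain $\Phi\big((m\chi_\lambda(X))_\lambda\big)=m\,\Phi\big((\chi_\lambda(X))_\lambda\big)$ for all $m\geq 1$. Comparing the coefficients of $m$ shows that $\Phi$ agrees with its linear part on every triple. Riemann-Roch now gives (i).

By Proposition \ref{prop-test}, an element of $\mathcal{C}_{d,r,s}$ is determined by its integrals over $\mathcal{P}_{d,r,s}$. So polynomials as in (ii) coincide with those of (i).
\end{proof}

\begin{remark}
The proof of Proposition \ref{prop-taut} applies without change when $\mathcal{E}$ is any tensor product of Schur functors of $E^{[n]}$, $F^{[n]}$ and their duals.
\end{remark}

\begin{appendices}
\section{Characteristic numbers in double point degenerations}\label{app-dp}
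The next identity is known in terms of Chern numbers (\cite[Proposition 5]{LeeP12}, \cite[Appendix B]{Hu21}). As in the latter reference we use logarithmic sheaves, but we compute in the Grothendieck ring of vector bundles.

\begin{proposition}\label{prop-dp}
Let $X\overset{\mathfrak{X}}{\rightsquigarrow}Y_1\cup_D Y_2$ be a double point degeneration of relative dimension $d$, with bundles $E,F$ on $\mathfrak{X}$ of ranks $r,s$. Then for every $\lambda$,
\[
\chi_\lambda(X)+\chi_\lambda(\mathbb{P}_D)=\chi_\lambda(Y_1)+\chi_\lambda(Y_2).
\]
\end{proposition}
\begin{proof}
We omit $E,F$ from the notation. First consider any triple $Y$ with a smooth divisor $D'$. Put $L=\cO_Y(D')$ and $T'=T_Y(-\log D')$. Both $T_Y/T'$ and $L/\cO_Y$ are the normal bundle $L|_{D'}$. So the kernel of $T_Y\oplus L\to L|_{D'}$ is an extension of $T_Y$ by $\cO_Y$, and also of $L$ by $T'$. It follows that
\[
\Lambda_tT_Y=\Lambda_tT'\cdot\frac{1+tL}{1+t},\qquad \det T_Y=L\otimes\det T'.
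\]
The representation ring of $\GL_d$ is generated by the exterior powers and $\det^{-1}$. Substituting these formulas in $\lambda$ gives a Laurent polynomial in $L$ whose value at $L=1$ is $\lambda(T')$. Therefore
\[
\lambda(T_Y)=\lambda(T')+(1-L^{-1})\,\mu(T',L)
\]
for a virtual representation $\mu$ of $G\times\mathbb{G}_m$ depending only on $\lambda$. Since $T'|_{D'}$ is an extension of $T_{D'}$ by $\cO_{D'}$, we obtain
\begin{equation}\label{eq-log}
\chi_\lambda(Y)=\chi\big(Y,\lambda(T')\big)+\chi\big(D',\mu(T_{D'}\oplus\cO,L|_{D'})\big).
\end{equation}

Return to the degeneration, and put
\[
e=\chi\big(D,\lambda(T_D\oplus\cO)\big),\qquad e_{\pm}=\chi\big(D,\mu(T_D\oplus\cO,N^{\pm1})\big).
\]
Let $\mathcal{T}=\ker(d\pi:T_{\mathfrak{X}}\to\pi^*T_C)$. In \'etale coordinates with $\pi=z_0z_1$, it has the basis $z_0\partial_0-z_1\partial_1,\partial_2,\dots,\partial_d$. So it is a vector bundle, which restricts to $T_X$ on $X$ and to $T_{Y_i}(-\log D)$ on $Y_i$. The Euler characteristic of $\lambda(\mathcal{T})$ is the same on the fibers over $\xi$ and $0$. The normal bundles of $D$ in $Y_1$ and $Y_2$ are $N$ and $N^{-1}$. Using the sequence $0\to\cO_{\pi^{-1}(0)}\to\cO_{Y_1}\oplus\cO_{Y_2}\to\cO_D\to0$ and (\ref{eq-log}), we get
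\[
\chi_\lambda(X)=\big(\chi_\lambda(Y_1)-e_+\big)+\big(\chi_\lambda(Y_2)-e_-\big)-e .
\]

Finally take $Y=\mathbb{P}_D$, and let $D'$ be the union of the zero and infinity sections, whose normal bundles are $N$ and $N^{-1}$. Then $T'$ is an extension of the pullback of $T_D$ by the trivial line bundle spanned by the Euler vector field. Hence $\chi(\mathbb{P}_D,\lambda(T'))=e$, and (\ref{eq-log}) gives
\[
\chi_\lambda(\mathbb{P}_D)=e+e_++e_- .
\]
Adding the last two displayed equations finishes the proof.
\end{proof}

\section{Chern numbers of products of projective spaces}\label{app-test}
The following is \cite[Proposition 8]{LeeP12} for one bundle, and is extended to several in \cite[\S 6]{Hu21}. We prove it by the classical triangularity argument for multiplicative genera.

\begin{proposition}\label{prop-test}
If $f\in\mathcal{C}_{d,r,s}$ has integral zero over every triple in $\mathcal{P}_{d,r,s}$, then $f=0$.
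\end{proposition}
\begin{proof}
Take variables $a_m,b_m,c_m$ of weight $m\geq 1$. Put $a(t)=1+\sum a_mt^m$, and define $b(t),c(t)$ likewise. For $(X,E,F)$ of any dimension and ranks, let
\[
\gamma(X,E,F)=\int_X\prod_ia(x_i)\prod_jb(y_j)\prod_kc(z_k),
\]
where $x_i,y_j,z_k$ are the Chern roots of $T_X,E,F$. This polynomial is unchanged by adding trivial summands to $E$ or $F$. It is multiplicative for products of spaces equipped with external direct sums of bundles.

For dimension $d$ and ranks $r,s$, it lies in the span $\Sigma$ of the monomials of weight $d$ with at most $r$ factors $b_m$ and at most $s$ factors $c_m$. Its coefficients are the integrals of products of monomial symmetric functions in $x$, $y$ and $z$, and these products form a basis of $\mathcal{C}_{d,r,s}$. So it suffices to show that $\gamma(\mathcal{P}_{d,r,s})$ spans $\Sigma$.

Put $p_m=\gamma(\mathbb{P}^m,0,0)$, $p'_m=\gamma(\mathbb{P}^m,\cO(1),0)$ and $p''_m=\gamma(\mathbb{P}^m,0,\cO(1))$. Up to polynomials in variables of weight less than $m$, they equal
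\[
(m+1)a_m,\qquad (m+1)a_m+b_m,\qquad (m+1)a_m+c_m .
\]
Hence all the $p_m,p'_m,p''_m$ are algebraically independent. The elements of $\gamma(\mathcal{P}_{d,r,s})$ are exactly their monomials of weight $d$ with at most $r$ factors $p'_m$ and at most $s$ factors $p''_m$. These are linearly independent, and there are $\dim\Sigma$ of them.
\end{proof}
\end{appendices}

\end{document}
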